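\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb G}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calL}{\mathcal L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\bl}{\bullet}
\newcommand{\wh}{\circ}

\title{A universal threshold for discontinuity\\ in the planar random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order of the phase transition of the planar Potts model is believed to depend on the number of colors only, and not on the lattice. We prove this when the number of colors is large: there is an absolute constant $q_0$ such that, for $q\ge q_0$, the random-cluster and Potts models have a discontinuous phase transition on \emph{every} biperiodic planar graph, with arbitrary periodic couplings. No symmetry is assumed, and the fundamental domain may be as large as one likes. The proof is a renormalization of crossing probabilities in strips, supported by two new estimates:
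\begin{itemize}
\item primal and dual paths cannot both follow a thin strip at a negligible cost, the bound being polynomial in the width with an exponent independent of the graph and of $q$;
\item the density of alternating crossings of a strip is at most the cost of a path along the strip divided by $\log q$.
\end{itemize}
Our value of $q_0$ is far larger than the conjectured threshold $4$.
\end{abstract}

\section{Introduction}

\subsection{Framework and motivation}

Let $\bbG=(\mathbb V,\mathbb E)$ be a \emph{biperiodic planar graph}. By this we mean a connected graph embedded in the plane, invariant under translations by $\bbZ^2$, and such that every bounded set meets finitely many edges. We allow any $\bbZ^2$-invariant family of couplings $J_e>0$. Neither rotations nor reflections are required to preserve $(\bbG,J)$.

The random-cluster model with cluster-weight $q\ge1$ and inverse temperature $\beta>0$ gives a percolation configuration $\omega$ on a finite subgraph a probability proportional to
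\begin{equation}\label{eq:def}
q^{k(\omega)}\prod_{e\text{ open}}v_e,\qquad v_e:=e^{\beta J_e}-1,
\end{equation}
where $k(\omega)$ counts clusters. Write $\phi^0_\beta$ and $\phi^1_\beta$ for the free and wired measures on $\bbG$, and $\beta_c\in(0,\infty)$ for the infimum of the $\beta$ such that $\phi^1_\beta$ has an infinite cluster. For integer $q$, the model is coupled with the $q$-state Potts model. See \cite{Gri} for background.

For graphs with the symmetries of the square, Duminil-Copin and Tassion \cite{DT} proved that only two behaviors are possible at $\beta_c$. In the first one, crossing probabilities are non-degenerate whatever the boundary conditions. In the second one, called \textbf{(DiscontCrit)}, the free measure looks subcritical and the wired measure looks supercritical. Their theorem does not say which one occurs. The universality conjecture, going back to Baxter's computation \cite{Bax}, predicts that the answer is the same on all graphs: the transition should be discontinuous exactly when $q>4$.

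Discontinuity has been proved in two ways.
\begin{itemize}
\item \emph{Exact identities.} On the square lattice, the conjecture was proved in \cite{DST} for $q\le4$ and in \cite{DGHMT} for $q>4$; see \cite{RS} for a short proof of discontinuity. The star-triangle transformation extends these results to isoradial graphs with their canonical weights \cite{DLM}, where much finer universality is now known \cite{HM}. These identities are not available for general graphs and couplings.
\item \emph{Contour arguments.} For large $q$, one can show on $\bbZ^2$ that a typical configuration is almost entirely open or almost entirely closed \cite{KS,LMR}. Such arguments take place at the scale of the fundamental domain, and the threshold that they give depends on the graph.
\end{itemize}

There is a good reason why a threshold valid for all graphs is harder to get. Aizenman and Wehr \cite{AW} showed that independent random couplings suppress the latent heat in two dimensions, however large $q$ is. A periodic system made of copies of one huge sample of such couplings imitates the random system up to the scale of its period. For fixed $q$, one therefore cannot count on a small parameter at the microscopic level. Discontinuity has to be deduced from translation invariance, at scales where nothing is known about the model beforehand.

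\subsection{Discontinuity on all biperiodic graphs}

Our main result is the following. We write $x^*\stackrel{*}{\longleftrightarrow}y^*$ for a connection between two faces in the dual configuration.

\begin{theorem}\label{thm:main}
There exists $q_0<\infty$ with the following property. For every biperiodic planar graph $\bbG$, all periodic couplings $J$ and every $q\ge q_0$, there exist $c,C>0$ such that
\[
\phi^0_{\beta_c}[x\longleftrightarrow y]\le Ce^{-c|x-y|}
\qquad\text{and}\qquad
\phi^1_{\beta_c}[x^*\stackrel{*}{\longleftrightarrow}y^*]\le Ce^{-c|x^*-y^*|}
\]
for all vertices $x,y$ and all faces $x^*,y^*$.
\end{theorem}

In particular, \textbf{(DiscontCrit)} holds. The point is the order of the quantifiers: $c$ and $C$ depend on $(\bbG,J,q)$, but $q_0$ depends on nothing. To our knowledge, no such threshold was known, even for the square lattice with periodic couplings. We do not reach the conjectured range $q>4$. The proof gives $\log q_0=240\cdot54^{164}$, a value that we have not tried to improve.

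\subsection{Crossings of thin rectangles}

Russo-Seymour-Welsh estimates rely on symmetries that we do not have. We must therefore deal with the possibility of extreme anisotropy, with primal and dual clusters stacked in long thin layers. The next theorem limits this phenomenon for every $q\ge1$.

Primal paths are drawn in black ($\bl$) and dual paths in white ($\wh$). For a rectangle $R$, which may be slanted, $\calH^\bl_R$ and $\calH^\wh_R$ are the events that $R$ is crossed lengthwise in black and in white. The free and wired measures on $R$ are denoted by $\phi^\wh_R$ and $\phi^\bl_R$. Precise conventions are given in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:thin}
Fix $(\bbG,J)$, $q\ge1$ and a compact interval $I\subset(0,\infty)$. There exists $c>0$ such that for every $\beta\in I$ and every rectangle $R$ of rational slope $\theta\in[-2,2]$, integer height $w\ge1$ and length $n$,
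\[
\phi^\wh_R[\calH^\bl_R]\cdot\phi^\bl_R[\calH^\wh_R]\le2\exp(-cn/w^{80}).
\]
\end{theorem}

The value $80$ is irrelevant, but it is essential that it depends neither on the graph nor on $q$.

\subsection{Renormalization of strip costs}

The proof of Theorem~\ref{thm:main} takes from \cite{DT} the idea of studying the cost per unit length of a path in a strip with unfavorable boundary conditions. It also takes from there the ideas of building long paths out of bridges and of pushing boundary conditions. We attach a cost $a(w)$ to strips of width $w$, and prove that if $a(w)$ tends to zero, then for large $w$,
\begin{equation}\label{eq:intro}
a(54w)\le a(54^2w)+\frac{\mathrm{const}}{\log q}\,a(w),
\end{equation}
where the constant is absolute. The factor $1/\log q$ comes from the four functions theorem of Ahlswede and Daykin \cite{AD}, applied with an exact count of the cycles created when two configurations are superposed.

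Inequality \eqref{eq:intro} forces $a$ to decay either extremely fast or extremely slowly. Theorem~\ref{thm:thin} excludes fast decay. Slow decay turns out to improve the error term in \eqref{eq:intro} so much that $a$ cannot tend to zero at all.

\subsection{Applications}

\begin{corollary}\label{cor:potts}
For every integer $q\ge q_0$, the ferromagnetic $q$-state Potts model on any biperiodic planar graph with periodic couplings has a first-order phase transition. At $\beta_c$, the spontaneous magnetization and the latent heat are positive, the free state has exponentially decaying correlations, and there are at least $q+1$ distinct periodic Gibbs states.
\end{corollary}

\paragraph{Organization} Section~\ref{sec:prelim} fixes notation and recalls standard tools. Theorem~\ref{thm:thin} is proved in Section~\ref{sec:thin}. Strip costs are introduced in Section~\ref{sec:costs}, and alternating crossings are counted in Section~\ref{sec:fingers}. Section~\ref{sec:proof} contains the renormalization and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:potts}.

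\section{Preliminaries}\label{sec:prelim}

\subsection{Configurations as colorings of the plane}

Draw the medial graph of $\bbG$ periodically, with polygonal edges. Its faces will be called \emph{tiles} and its vertices \emph{junctions}. There is a black tile for each vertex of $\bbG$, a white tile for each face, and a junction for each edge. A junction is black if its edge is open, and white otherwise. A \emph{black path} is a continuous path in the black set, so that it goes from one tile to the next through black junctions. White paths are defined in the same way. Paths of different colors are disjoint.

Passing to a sublattice and rescaling, we assume that tiles have diameter at most $1/100$. We also translate the drawing so that it contains no rational point, and so that none of its corners lies on a line through two rational points. Set $\Lambda_r:=[-r,r]^2$.

For a rational $\theta\in[-2,2]$, the \emph{$\theta$-coordinates} of a point $z$ are its \emph{abscissa} $z_1$ and its \emph{height} $z_2-\theta z_1$. A \emph{rectangle of slope $\theta$} is a product $K\times[a,b]$ of intervals with rational endpoints in these coordinates. Its length is $|K|$ and its height is $b-a$. It contains either a black path between two opposite sides or a white path between the two other sides, but not both. In $\theta$-coordinates, the model is invariant under the translations by $(0,1)$ and $(1,-\theta)$. Hence it is invariant under the translation by $(P,0)$, where $P$ is the denominator of $\theta$.

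\subsection{Classical properties}

It is convenient to impose boundary conditions by \emph{painting}. Given a bounded polygonal domain $D$, paint its complement in black and white, and keep the tiles inside $D$. Then sample the junctions of $D$ according to \eqref{eq:def}, where $k$ is the number of black components that meet $D$. This is an ordinary random-cluster measure. Its vertices are the pieces of black tiles inside $D$, and two pieces are wired when they are joined in black outside $D$. We write $\phi^\wh_D$ and $\phi^\bl_D$ when the complement is all white or all black. These measures converge to $\phi^0_\beta$ and $\phi^1_\beta$ as $D$ increases to the plane.

We use the following facts, for which we refer to \cite[Chapters 3 and 4]{Gri}.
\begin{itemize}
\item (FKG inequality) Increasing events are positively correlated. Here increasing refers to the black set. Their probabilities increase with $\beta$.
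\item (Markov property) Conditioning on the junctions outside a subdomain amounts to painting its complement with the current colors.
\item (Finite energy) Given all other junctions, the junction of $e$ is black with probability between $v_e/(v_e+q)$ and $v_e/(v_e+1)$.
\item (Change of wiring) Modifying the wiring of $n$ vertices multiplies probabilities by at most $q^n$.
\item (Uniqueness) $\phi^0_\beta=\phi^1_\beta$ for all but countably many $\beta$.
\end{itemize}
The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on $(\bbG,J,q)$ and on a compact interval $I$ containing $\beta$, but not on slopes or scales.

\subsection{Monotonicity in the domain}

The Markov property and the comparison between boundary conditions give the following rule.
\begin{quote}
\textbf{(MON)} If one enlarges the set painted black, or shrinks the set painted white, then the coloring increases stochastically.
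\end{quote}

\subsection{Cylinder measures}

Let $L$ be a large multiple of $P$, and identify points whose $\theta$-coordinates differ by $(L,0)$. On this cylinder, the \emph{band} $[a,b]$ is the set of points with height between $a$ and $b$. For two colors $\sigma$ and $\tau$, let $\phi^{\sigma\tau}_{[a,b]}$ be the measure in which the \emph{floor} (heights below $a$) is painted $\sigma$ and the \emph{ceiling} (heights above $b$) is painted $\tau$. A \emph{circuit} always winds around the cylinder. The event that the band contains a circuit of color $\sigma$ is denoted by $\calO^\sigma_{[a,b]}$. It fails exactly when a path of the other color crosses the band.

We will often use the following consequence of (MON), as well as its versions with the colors or the vertical orientation exchanged.
\begin{quote}
\textbf{(Screening)} Let $a\le a'<b'\le b$, and condition $\phi^{\sigma\tau}_{[a,b]}$ on $\calO^\bl_{[a',b']}$. Paint in black everything above the highest black circuit of the band $[a',b']$. The resulting coloring dominates $\phi^{\sigma\bl}_{[a,b']}$.
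\end{quote}
Indeed, this circuit can be found without looking at the junctions below it, and the paint does not change the wiring that these junctions see.

\subsection{Duality}

By Euler's formula, exchanging the colors gives the random-cluster model on the dual graph, with the same $q$ and with weights $q/v_e$. All that we use about $v_e$ is that it increases continuously and strictly from $0$ to $\infty$ with $\beta$. The dual weights have this property as functions of $1/\beta$. Our setting is therefore invariant under the exchange of colors. It is also invariant under reflecting the graph. The words ``by symmetry'' refer to these operations, never to a symmetry of $\bbG$ itself.

\section{Crossings of thin rectangles}\label{sec:thin}

Fix $\beta\in I$ and a slope $\theta$, and use $\theta$-coordinates in the plane. For $R=K\times[a,b]$, paint the half-plane below height $a$ (the floor) in black and the half-plane above height $b$ (the ceiling) in white. Let $\mu^-_R$ and $\mu^+_R$ be the measures obtained by painting the two remaining half-strips in white and in black respectively.

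For an interval $K$, let $\bB_K$ be the closure of the set of points joined to the floor by a black path inside the slab $K\times\bbR$. Let $\bW_K$ be the closure of the set of points joined to the ceiling by a white path inside this slab. Our main quantity involves two \emph{independent} colorings $\omega$ and $\omega'$:
\[
s(w,n):=\sup_R\ (\mu^-_R\otimes\mu^+_R)\big[\bB_K(\omega)\cap\bW_K(\omega')=\emptyset\big].
\]
The supremum is over rectangles $R=K\times[a,a+w]$ of length $n$. The event is decreasing in $\omega$ and increasing in $\omega'$, and it implies the same event for every subinterval of $K$. Thus the Markov property and (MON) give
\begin{equation}\label{eq:submult}
s(w,n+n')\le s(w,n)\,s(w,n').
\end{equation}

\begin{proposition}\label{prop:step}
There exists $w_0\ge100$, independent of $\theta$ and of $\beta\in I$, such that for all integers $w\ge w_0$ and $n\ge1$,
\[
s(w,n)\le\tfrac12\quad\Longrightarrow\quad s\big(w+\lfloor w/10\rfloor,\,800n\big)\le\tfrac12 .
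\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:thin} (using Proposition~\ref{prop:step})]
If all the junctions of a rectangle of length $1$ are black, then $\bB_K$ reaches the ceiling. By finite energy, $s(w_0,1)\le1-c$, and therefore $s(w_0,n_0)\le\frac12$ for some $n_0\le C$. Set $w_{j+1}:=w_j+\lfloor w_j/10\rfloor$ and $n_j:=800^jn_0$. The proposition gives $s(w_j,n_j)\le\frac12$ for all $j$. Since $w_{j+1}\ge1.09\,w_j$ and $1.09^{80}>800$, we have $n_j\le Cw_j^{80}$.

Let $R=K\times[a,a+w]$ have length $n$, and let $j$ be minimal with $w_j\ge3w$. Sample $\omega$ and $\omega'$ in $K\times[a,a+w_j]$. If $\omega$ has a white crossing of $R$ and $\omega'$ has a black crossing of $R+(0,2w)$, then $\bB_K(\omega)$ and $\bW_K(\omega')$ are disjoint. By (MON) and \eqref{eq:submult},
\[
\phi^\bl_R[\calH^\wh_R]\cdot\phi^\wh_R[\calH^\bl_R]\le s(w_j,n)\le2^{-\lfloor n/n_j\rfloor}.
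\]
The theorem follows since $w_j\le Cw$.
\end{proof}

To prove the proposition, we first draw two consequences from the smallness of $s$. A single interface runs along the rectangle, and the colors of the two ends are quickly forgotten. We cannot afford any factor depending on $q$ in these estimates.

\begin{lemma}\label{lem:one}
Let $R$ have height $w$, and let $K$ be an interval of length $n$ contained in its range of abscissas. Then
\[
\mu^\pm_R\big[\bB_K(\omega)\cap\bW_K(\omega)=\emptyset\big]\le s(w,n).
\]
\end{lemma}

\begin{proof}
Let $R'$ be the part of $R$ in the slab $K\times\bbR$. The lower boundary of $\bW=\bW_K(\omega)$ is an interface crossing the slab. Let $D$ be the part of $R'$ below it, and condition on $\bW$ and on all junctions outside $D$. The black tiles along the interface are connected to each other. Hence the wiring induced on $D$ dominates every wiring that $\mu^-_{R'}$ can induce on $D$. The conditional probability that $\bB_K$ avoids $\bW$ is therefore at most $\mu^-_{R'}[\bB_K\cap\bW=\emptyset]$. This last quantity is an increasing function of $\omega$ through $\bW$. Since $\mu^\pm_R$ is dominated by $\mu^+_{R'}$, its expectation is at most $s(w,n)$.
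\end{proof}

When $\bB_K(\omega)$ and $\bW_K(\omega)$ do meet, the black tiles along the lower boundary of $\bW_K(\omega)$ are joined to the floor. Consequently,
\begin{equation}\label{eq:common}
\bB_K(\omega)\cap\bW_K(\omega)\text{ is either empty or contains a curve crossing the slab.}
\end{equation}

\begin{lemma}\label{lem:mix}
Assume that $s(w,n)\le\frac12$, and let $R$ have height $w$. Let $f$ be an increasing function with values in $[0,1]$, which depends on the coloring in a slab at distance at least $20n$ from both ends of $R$. Then $\mu^+_R[f]-\mu^-_R[f]\le1/100$.
\end{lemma}

The idea is to explore the interfaces of two independent colorings, starting from the left end. Initially the first coloring is the whiter one. We will see that this order is reversed at a point where the two interfaces meet. Such a point is not given by a stopping time, but a maximal inequality is sufficient to exploit it.

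\begin{proof}
Fix the position and the color of the right end. Let $f^-(x)$ and $f^+(x)$ be the expectations of $f$ when the left end is at abscissa $x$ and is painted white and black respectively. Set $d(x):=f^+(x)-f^-(x)\in[0,1]$. We claim that
\begin{equation}\label{eq:contract}
d(x)\le\tfrac34\,d(x+n)
\end{equation}
whenever the slab on which $f$ depends lies to the right of $x+n$. Iterating, changing the color of the left end modifies the expectation by at most $(3/4)^{20}$. The same holds for the right end, and $2(3/4)^{20}\le1/100$.

To prove \eqref{eq:contract}, let $\omega$ and $\omega'$ be independent, with left ends at abscissa $x$ painted white and black respectively. Let $\gamma$ be the interface of $\omega$ that starts at the lower left corner, and $\gamma'$ the interface of $\omega'$ that starts at the upper left corner. Both keep black on their right, and both are stopped at abscissa $x+n$. With $K=[x,x+n]$, the set $\bB_K(\omega)$ lies weakly below $\gamma$ and the set $\bW_K(\omega')$ lies weakly above $\gamma'$. By (MON), the two interfaces therefore intersect with probability at least $1-s(w,n)\ge\frac12$.

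Reveal the junctions one by one along each interface. Let $M_t$ be the conditional expectation of $f(\omega)$ given $\gamma[0,t]$, and define $M'_{t'}$ similarly from $\omega'$ and $\gamma'$. By (MON), these two martingales take their values in $[f^-(x+n),f^+(x+n)]$. They start at $f^-(x)$ and $f^+(x)$.

Suppose that the interfaces intersect. Let $t'$ be the first time at which $\gamma'$ arrives at a point of $\gamma$, and let $t$ be the first time at which $\gamma$ arrives at this point. The arc $\gamma[0,t]$ followed by the reverse of $\gamma'[0,t']$ joins the two left corners without crossing itself. Let $\Omega$ be the domain on its right. It is bordered by the black side of $\gamma[0,t]$ and by the white side of $\gamma'[0,t']$. Let $\phi_\Omega$ be the measure on $\Omega$ painted black along the floor and $\gamma[0,t]$, white along the ceiling and $\gamma'[0,t']$, and as before on the right end.

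Given $\gamma[0,t]$, the black side of this arc is wired to the floor in $\omega$. Whatever the rest of $\omega$ does outside $\Omega$, the law inside $\Omega$ thus dominates $\phi_\Omega$. Dually, given $\gamma'[0,t']$, the law of $\omega'$ inside $\Omega$ is dominated by $\phi_\Omega$. These are statements about a deterministic pair of arcs, and they give
\[
M_t\ge\phi_\Omega[f]\ge M'_{t'} .
\]
Let $m$ be the midpoint of $[f^-(x+n),f^+(x+n)]$. We have shown that if the interfaces intersect, then $\max M\ge m$ or $\min M'\le m$. We may assume that $d(x+n)>0$. Doob's inequality for the non-negative martingales $M-f^-(x+n)$ and $f^+(x+n)-M'$ yields
\[
\frac12\le\frac{f^-(x)-f^-(x+n)}{d(x+n)/2}+\frac{f^+(x+n)-f^+(x)}{d(x+n)/2}=2\Big(1-\frac{d(x)}{d(x+n)}\Big),
\]
which is \eqref{eq:contract}.
\end{proof}

We can now prove the proposition. A rectangle of height $w+k$ is compared with two translates of a rectangle of height $w$. In the smaller rectangle, we may suppose that a point at mid-height is often above the interface. If the interface also makes tall spikes, then a spike of $\omega$ enters the white region of $\omega'$. If it does not, then $\omega'$ has a low white crossing, and we are back to height $w$.

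\begin{proof}[Proof of Proposition~\ref{prop:step}]
Set $k:=\lfloor w/10\rfloor$ and $\ell:=20n$, so that $s(w,\ell)\le1/100$. Consider a rectangle of height $w+k$ and length $8\ell$, and place the origin of the coordinates so that it is $R=[-4\ell,4\ell]\times[0,w+k]$. Let $\omega\sim\mu^-_R$ and $\omega'\sim\mu^+_R$ be independent. Write $\bB$ and $\bW$ for $\bB_{[-4\ell,4\ell]}(\omega)$ and $\bW_{[-4\ell,4\ell]}(\omega')$. We will show that
\begin{equation}\label{eq:goal}
\mathbb P[\bB\cap\bW\ne\emptyset]\ge0.15 .
\end{equation}
This is enough by \eqref{eq:submult}, since $0.85^5\le\frac12$ and $5\cdot8\ell=800n$.

Introduce $R_0:=[-3\ell,3\ell]\times[0,w]$, $K_0:=[-2\ell,2\ell]$ and $z_0:=(0,w/2)$. Let $\calU$ be the decreasing event that every curve in $K_0\times\bbR$ from $z_0$ to the floor meets $\bW_{K_0}$. Let $\calL$ be the increasing event that every curve in this slab from $z_0$ to the ceiling meets $\bB_{K_0}$. By Lemma~\ref{lem:one} and \eqref{eq:common}, $\mu^+_{R_0}[\calU]+\mu^+_{R_0}[\calL]\ge0.99$. By Lemma~\ref{lem:mix}, either $\mu^+_{R_0}[\calU]\ge0.49$ or $\mu^-_{R_0}[\calL]\ge0.49$. The two cases are symmetric: exchange the colors, turn the picture upside down, and replace $R_0$ by its translate $R_0+(0,k)$. We assume the first one.

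Let $z$ be the image of $z_0$ under a translation $T$ of the lattice, and let $\calU(z)$ be the translated event. If $z$ has abscissa in $[0,\ell]$ and height at least $w/2+k$, then $\mu^+_R$ is dominated by $\mu^+_{T(R_0)}$. Hence
\begin{equation}\label{eq:Uz}
\mathbb P[\omega'\in\calU(z)]\ge0.49 .
\end{equation}
Set $K:=[0,\ell]$, and let $\mathcal T$ be the event that $\bB_K$ reaches height $3w/4$.

\paragraph{Case 1: $\mu^-_{R_0}[\mathcal T]\ge\frac12$.}
By (MON), $\omega\in\mathcal T$ with probability at least $\frac12$. Fix such an $\omega$, and a curve $\Gamma\subset\bB_K(\omega)$ following a black path from the floor to height $3w/4$. Choose $m\ge w/200$ points $z_1,\dots,z_m$ to which \eqref{eq:Uz} applies, each within distance $2$ of $\Gamma$, and at mutual distances at least $20$. With probability at least $(0.49-0.25)/0.75=0.32$, the coloring $\omega'$ belongs to at least $m/4$ of the events $\calU(z_i)$. If this happens and $\bW$ avoids $\Gamma$, then $\bW$ comes within distance $2$ of at least $m/4$ of the points $z_i$.

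The last scenario is unlikely. Choose disjoint connected sets $E_i$ of dual edges, of size at most $C$, such that $E_i$ contains all junctions within distance $3$ of $z_i$. Explore the white cluster of the ceiling in $\omega'$, revealing all of $E_i$ as soon as the exploration first needs one of its junctions. Each time, $E_i$ is entirely white with conditional probability at least $c$, in which case $\bW$ contains a junction of $\Gamma$. The scenario thus has probability at most $(1-c)^{m/4}$, which is less than $0.02$ if $w_0$ is large. Hence $\bW$ meets $\Gamma$ with probability at least $0.3$, and \eqref{eq:goal} follows.

\paragraph{Case 2: $\mu^-_{R_0}[\mathcal T]<\frac12$.}
By Lemma~\ref{lem:mix}, $\mu^+_{R_0}[\mathcal T]\le0.51$. By Lemma~\ref{lem:one} and \eqref{eq:common}, with $\mu^+_{R_0}$-probability at least $0.48$, the set $\bW_K$ contains a white crossing of the slab that stays below height $3w/4+1$. This event is decreasing, and $\mu^+_R$ is dominated by $\mu^+_{R_0+(0,k)}$. Therefore, with probability at least $0.48$, the set $\bW_K(\omega')$ contains a white crossing of $R':=K\times[0,w]$. It then contains the highest white crossing $\Gamma$ of $R'$.

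Whenever $\Gamma$ exists, let $\hat\omega$ be obtained from $\omega'$ by painting the part of the slab above $\Gamma$ in white. Given $\Gamma$, the coloring $\hat\omega$ is dominated by $\mu^+_{R'}$ in the slab. Moreover, $\omega$ dominates $\mu^-_{R'}$. So the probability that $\Gamma$ exists and $\bB_K(\omega)$ avoids $\bW_K(\hat\omega)$ is at most $s(w,\ell)\le0.01$. If $\bB_K(\omega)$ meets $\bW_K(\hat\omega)$, then it meets the closure of the white cluster of $\Gamma$ in $\omega'$. Altogether, $\bB$ meets $\bW$ with probability at least $0.47$.
\end{proof}

\section{Strip costs}\label{sec:costs}

For a rational $\theta\in[-2,2]$ and an integer $w\ge1$, define on the cylinder of circumference $L$
\[
A^\bl(w):=\phi^{\wh\wh}_{[0,w]}[\calO^\bl_{[0,w]}]\qquad\text{and}\qquad A^\wh(w):=\phi^{\bl\bl}_{[0,w]}[\calO^\wh_{[0,w]}].
\]
Both increase with $w$. The first one increases with $\beta$ and the second one decreases. For fixed $w$, the functions $\beta\mapsto-\frac1L\log A^\sigma(w)$ are locally bounded and equicontinuous, because the band contains at most $CwL$ junctions. From now on, $L$ tends to infinity along a subsequence of the factorials, chosen so that the limits
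\[
\alpha^\sigma_\theta(w):=\lim_{L\to\infty}-\tfrac1L\log A^\sigma(w)
\]
exist for all $\sigma$, $\theta$ and $w$, locally uniformly in $\beta$. They are logarithmic versions of the strip densities of \cite{DT}. Rather than working at $\beta_c$, we optimize over $\beta$ and set
\[
a_\theta(w):=\min_{\beta>0}\ \max\{\alpha^\bl_\theta(w),\alpha^\wh_\theta(w)\}.
\]

At $\beta=1$, both costs are at most $C$. By a Peierls estimate, $\alpha^\bl_\theta(w)$ tends to infinity as $\beta\to0$, and so does $\alpha^\wh_\theta(w)$ as $\beta\to\infty$, uniformly in $\theta$ and $w$. We can thus fix a compact interval $I$ that contains all the minimizers. We take it so large that for $\beta\notin I$, the junctions of one of the colors are dominated by a Bernoulli percolation with exponential decay. Comparing $\beta$ with a minimizer, we see that
\begin{equation}\label{eq:minimax}
\max\{A^\bl(w),A^\wh(w)\}\ge\exp\big(-a_\theta(w)L-o(L)\big)\qquad\text{uniformly in }\beta>0.
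\end{equation}

Fix points $o^\bl$ and $o^\wh$ of $\Lambda_1$ in a black and in a white tile. For $x\in\bbZ^2$, let $\tau^\bl_r(x)$ be the $\phi^\wh_{\Lambda_r}$-probability that a black path joins $o^\bl$ to $o^\bl+x$. Define $\tau^\wh_r(x)$ by exchanging the colors.

\begin{lemma}\label{lem:chain}
Let $r\ge1$ be an integer and $x^1,\dots,x^m\in\bbZ^2$. Assume that a walk from $0$ with steps $\pm x^1,\dots,\pm x^m$ stays at heights in $[-r,r]$ and ends at the point with $\theta$-coordinates $(X,0)$. Then
\[
\prod_{i=1}^m\tau^\sigma_r(x^i)\le\exp\big(-|X|\,\alpha^\sigma_\theta(10r)\big).
\]
\end{lemma}

\begin{proof}
Suppose that $X\ne0$, and repeat the walk $L/|X|$ times around the cylinder. The translates of $\Lambda_r$ centered on the walk lie in the band $[-5r,5r]$. If every step is realized by a path of color $\sigma$, then this band contains a circuit of color $\sigma$. By the FKG inequality and (MON), $A^\sigma(10r)\ge\prod_i\tau^\sigma_r(x^i)^{L/|X|}$.
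\end{proof}

\begin{lemma}\label{lem:basic}
For all rational $\theta,\theta'\in[-2,2]$ and all $w\ge8$,
\begin{align}
a_\theta(w)&\ge c\,w^{-80},\label{eq:poly}\\
a_\theta(3w)&\le a_{\theta'}(w)+C|\theta-\theta'|.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Let $\beta\in I$. We compare cylinders and rectangles in both directions. The comparisons are written for black and hold for white too.

First, cut $\lfloor L/n\rfloor$ consecutive rectangles $R_j$ of integer length $n$ out of the band $[0,w]$. A circuit crosses all of them. Given the junctions outside $R_j$, at most $Cw$ vertices of $R_j$ are wired. Hence
\begin{equation}\label{eq:cut}
A^\bl(w)\le\prod_j\big(e^{Cw}\phi^\wh_{R_j}[\calH^\bl_{R_j}]\big).
\end{equation}
Taking $n=L/2$ and applying Theorem~\ref{thm:thin} gives $\alpha^\bl_\theta(w)+\alpha^\wh_\theta(w)\ge cw^{-80}$. This proves \eqref{eq:poly}.

Next, let $R$ be any rectangle of slope $\theta$, height $w$ and integer length $n$. Place $\lfloor L/n\rfloor$ lattice translates of $R$ in the band $[0,w+1]$, over consecutive intervals of abscissas. Suppose that they are all crossed in black. Suppose also that all junctions of the band are black over the leftover interval, and within distance $1$ of the endpoints of the intervals. Then no white path crosses the band. The FKG inequality, (MON) and finite energy give
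\begin{equation}\label{eq:glue}
\phi^\wh_R[\calH^\bl_R]\le\exp\big(Cw-n\,\alpha^\bl_\theta(w+1)\big).
\end{equation}

Finally, let $\theta\ne\theta'$ and $n:=\lfloor w/|\theta-\theta'|\rfloor$. A rectangle of slope $\theta'$, height $w$ and length $n$ is contained in a rectangle of slope $\theta$, height $2w$ and length $n$. Combining \eqref{eq:cut} for $\theta'$ with \eqref{eq:glue} for $\theta$, we find $\alpha^\sigma_{\theta'}(w)\ge\alpha^\sigma_\theta(2w+1)-Cw/n$. This implies \eqref{eq:lip}.
\end{proof}

For irrational $\theta$, define $a_\theta(w)$ as the lower limit of $a_{\theta'}(w)$ when $\theta'$ tends to $\theta$ along rationals. It is non-increasing in $w$ and satisfies \eqref{eq:poly}. Inequality \eqref{eq:lip} remains true when one of the two slopes is irrational.

\section{Alternating crossings of a strip}\label{sec:fingers}

Fix a rational slope $\theta$ and an integer $u\ge2$, and set $\mu:=\phi^{\bl\wh}_{[0,4u]}$. Let $N$ be the largest $m$ for which there exist $m$ black crossings of the band $[0,3u]$ and $m$ white crossings of the band $[u,3u]$, whose endpoints at height $3u$ alternate around the cylinder. Such crossings are the obstacle to pushing boundary conditions. This section gives two bounds on their number.

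\subsection{A bound in terms of the cluster-weight}

\begin{proposition}\label{prop:gain}
For every $\beta>0$, we have $\mu[q^{N-1}]\cdot A^\bl(u)\le1$.
\end{proposition}

Recall the four functions theorem \cite{AD}. If $f_1,\dots,f_4$ are non-negative functions on $\{0,1\}^E$ such that
\[
f_1(\omega)f_2(\omega')\le f_3(\omega\vee\omega')f_4(\omega\wedge\omega')\qquad\text{for all }\omega,\omega',
\]
then $\sum f_1\cdot\sum f_2\le\sum f_3\cdot\sum f_4$. For random-cluster weights, the usual lattice condition has some slack, namely a factor $q$ for each new cycle in $\omega\vee\omega'$. We will see that laying a black circuit over the alternating crossings creates at least $N-1$ new cycles.

\begin{proof}
Let $G=(V,E)$ be the finite graph underlying $\mu$, in which the black pieces touching the floor form a single vertex. Let $W(\omega)$ be the weight \eqref{eq:def} on $G$, and let $E'\subset E$ be the set of junctions in the band $[u+1,2u+1]$. We claim that
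\begin{equation}\label{eq:gain}
k(\omega\vee\omega')+k(\omega\wedge\omega')\ge k(\omega)+k(\omega')+N(\omega)-1
\end{equation}
for every $\omega\subset E$ and every $\omega'\subset E'$ that belongs to $\calO:=\calO^\bl_{[u+1,2u+1]}$. Given this, the four functions theorem applies to
\[
f_1=Wq^{N-1},\qquad f_2=W\mathbf 1_{\{\omega\subset E'\}}\mathbf 1_{\calO},\qquad f_3=W,\qquad f_4=W\mathbf 1_{\{\omega\subset E'\}}.
\]
It gives $\mu[q^{N-1}]\cdot\mu[\calO\mid\omega\subset E']\le1$. The second factor is at least $A^\bl(u)$ by (MON).

We turn to \eqref{eq:gain}. Let $Z(\omega)$ be the cycle space of $\omega$ over $\mathbb F_2$. We have $k(\omega)=|V|-|\omega|+\dim Z(\omega)$ and $Z(\omega\wedge\omega')=Z(\omega)\cap Z(\omega')$. The claim is therefore equivalent to
\begin{equation}\label{eq:dim}
\dim\ Z(\omega\vee\omega')\big/\big(Z(\omega)+Z(\omega')\big)\ge N-1,\qquad N=N(\omega).
\end{equation}
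We may assume that $N\ge2$. Let $B_1,W_1,\dots,B_N,W_N$ be simple alternating crossings in $\omega$, listed in cyclic order. For a cycle $z$, let $\lambda_i(z)$ be the parity of the number of junctions of $z$ on $W_i$, and set $\lambda:=(\lambda_1,\dots,\lambda_N)$. This linear map has three properties.
\begin{itemize}
\item It vanishes on $Z(\omega)$, since the junctions on $W_i$ are white in $\omega$.
\item It maps $Z(\omega')$ into the line spanned by $(1,\dots,1)$. Indeed, a cycle of $\omega'$ stays inside the band $[u,3u]$, so each $\lambda_i$ is the parity of its winding number.
\item It maps $Z(\omega\vee\omega')$ onto $\mathbb F_2^N$. To see this, follow $B_i$ and $B_{i+1}$ from height $3u$ until they first reach height $u$. They bound a region that contains $W_i$ and no other $W_j$. The circuit of $\omega'$ contains an arc crossing this region from $B_i$ to $B_{i+1}$. Both paths continue to the floor, which is a single vertex. The arc thus closes into a cycle $z$ of $\omega\vee\omega'$ with $\lambda_j(z)=\mathbf 1_{j=i}$.
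\end{itemize}
Together they give \eqref{eq:dim}.
\end{proof}

\subsection{A polynomial bound}

Set $\kappa:=1/324$. The next bound holds for all slopes, although the assumption concerns only the slope $0$.

\begin{proposition}\label{prop:few}
Assume that $\inf_ww^\kappa a_0(w)>0$. There exists $C>0$ such that for every $u\ge C$, every rational $\theta\in[-2,2]$, every $\beta>0$ and every $L\ge u$,
\[
\mu[N]\le CLu^{-\kappa}.
\]
\end{proposition}

The proof goes as follows. Changing the boundary conditions of a box of size $u$ costs a factor $e^{Cu}$, so only a few of its clusters can contain an unlikely connection. All the likely connections point in nearly the same direction, as otherwise they could be combined into a cheap horizontal path. The remaining clusters are therefore thin and parallel, and Theorem~\ref{thm:thin} limits their number.

\begin{proof}
For $\beta\notin I$, the bound follows from exponential decay, so let $\beta\in I$. One of the two colors satisfies $\alpha^\sigma_0(10u)\ge cu^{-\kappa}$. When $N\ge2$, the band $[u,3u]$ is crossed by at least $N$ distinct clusters of each color. We only use this fact, so we may assume that $\sigma$ is black.

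Cover the circle at height $2u$ by at most $CL/u$ boxes $z+\Lambda_{u/100}$, where $z\in\bbZ^2$ is within distance $1$ of the circle. Each larger box $B:=z+\Lambda_{u/4}$ is contained in the band $[u,3u]$. Call a black cluster of $B$ \emph{long} if it meets $z+\Lambda_{u/100}$ and leaves $z+\Lambda_{u/5}$. It suffices to show that the expected number of long clusters in $B$ is at most $Cu^{1-\kappa}$. We condition on the junctions outside $B$, and take $z=0$.

Say that $x\in\bbZ^2\cap\Lambda_u$ is \emph{likely} if $\tau^\bl_u(x)\ge\exp(-u^\kappa)$. For a piece $v$ of black tile, let $[v]$ be a nearest point of $\bbZ^2$. A cluster is \emph{tame} if $[v']-[v]$ is likely for all its pieces $v$ and $v'$.

\paragraph{Clusters that are not tame.}
If $[v']-[v]$ is not likely, then (MON) and finite energy give $\phi^\wh_B[v\longleftrightarrow v']\le C\exp(-u^\kappa)$. Revealing a cluster leaves free boundary conditions on the rest of the box. Under $\phi^\wh_B$, the probability that $m$ given pairs are connected in $m$ distinct clusters is thus at most the product of the $m$ connection probabilities. For arbitrary boundary conditions, the probability of having at least $m$ clusters that are not tame is then at most
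\[
q^{Cu}\big(Cu^4\exp(-u^\kappa)\big)^m .
\]
Their expected number is at most $Cu^{1-\kappa}$.

\paragraph{Tame clusters are thin and parallel.}
Let $x$ and $x'$ be likely. Take $|x'_2|$ steps $\pm x$ going up and $|x_2|$ steps $\pm x'$ going down, ordered so that the second coordinate stays in $[-u,u]$. This walk has at most $2u$ steps and ends at $(\pm\det(x,x'),0)$. Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:det}
|\det(x,x')|\le\frac{2u^{1+\kappa}}{\alpha^\bl_0(10u)}\le Cu^{1+2\kappa}.
\end{equation}
If no likely vector lies outside $\Lambda_{u/10}$, then no tame cluster is long and we are done. Otherwise, fix such a vector $x$, noting that it is deterministic. Exchanging the two axes if necessary, assume that $\theta_*:=x_2/x_1$ lies in $[-1,1]$. By \eqref{eq:det}, every tame cluster is contained in a strip of slope $\theta_*$ and height $w:=\lceil Cu^{2\kappa}\rceil$.

A long tame cluster must therefore cross one of the two slabs with abscissas in $[u/50,u/25]$ or $[-u/25,-u/50]$. Hence it crosses lengthwise a member of a fixed family of at most $Cu/w$ rectangles contained in $B$, each of slope $\theta_*$, height $2w$ and length $u/50$.

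\paragraph{Counting long tame clusters.}
Suppose that three distinct clusters cross the same rectangle $R$ of the family. Then $R$ has a black crossing between two white crossings, and a white crossing between two black crossings. To bound the first event, condition on the lowest and highest white crossings and on all the junctions that are not between them. At most $Cw$ vertices of the remaining region are wired, all of them at the ends of $R$. The first event thus has probability at most $q^{Cw}\phi^\wh_R[\calH^\bl_R]$. Likewise, the second one has probability at most $q^{Cw}\phi^\bl_R[\calH^\wh_R]$.

By Theorem~\ref{thm:thin}, the smaller of these two bounds is at most $2\exp(Cw-cu/w^{80})$. Since $w^{81}\le C\sqrt u$, this is at most $e^{-c\sqrt u}$ for large $u$. There are never more than $Cw$ clusters crossing $R$, so their expected number is at most $3$. The expected number of long tame clusters is at most $Cu/w\le Cu^{1-\kappa}$.
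\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:potts}}\label{sec:proof}

We first show that one of the colors can be pushed when alternating crossings are rare. We then derive the renormalization inequality, deduce that the costs do not tend to zero, and conclude.

\subsection{The pushing lemma}

Fix a rational slope $\theta$, an integer $u\ge2$ and a multiple $\ell$ of the denominator of $\theta$. Assume that $2\ell$ divides $L$, and set $\pi:=4^{-L/\ell}$. We say that
\begin{align*}
\text{black \emph{rises} if}\quad&\phi^{\bl\wh}_{[0,4u]}[\calO^\bl_{[u,4u]}]\ge\pi,&
\text{white \emph{sinks} if}\quad&\phi^{\bl\wh}_{[0,4u]}[\calO^\wh_{[0,3u]}]\ge\pi,\\
\text{white \emph{rises} if}\quad&\phi^{\wh\bl}_{[0,4u]}[\calO^\wh_{[u,4u]}]\ge\pi,&
\text{black \emph{sinks} if}\quad&\phi^{\wh\bl}_{[0,4u]}[\calO^\bl_{[0,3u]}]\ge\pi.
\end{align*}

\begin{lemma}\label{lem:push}
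If $\mu[N]<L/(4\ell)$, then black rises or white sinks.
\end{lemma}

\begin{proof}
Divide the circle at height $3u$ into $L/\ell$ arcs of length $\ell$. Let $\mathcal B_j$ be the event that a black crossing of the band $[0,3u]$ ends on the $j$-th arc. Let $\mathcal W_j$ be the event that a white crossing of the band $[u,3u]$ ends there. By translation invariance, their probabilities do not depend on $j$.

The number $N$ is at least the number of even $j$ for which $\mathcal B_j\cap\mathcal W_{j+1}$ occurs. If both probabilities exceeded $3/4$, we would get $\mu[N]\ge L/(4\ell)$. Suppose that $\mu[\mathcal B_j]\le3/4$. By the FKG inequality, none of the $\mathcal B_j$ occurs with probability at least $\pi$, so white sinks. In the same way, black rises if $\mu[\mathcal W_j]\le3/4$.
\end{proof}

\begin{lemma}\label{lem:shrink}
If both colors sink, or if both colors rise, then for every integer $M\ge6$,
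\[
\min\{A^\bl(6u),A^\wh(6u)\}\ge\pi^{4M}\max\{A^\bl(Mu),A^\wh(Mu)\}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume that both colors sink. We first check that
\begin{equation}\label{eq:iter}
\phi^{\wh\bl}_{[0,mu]}[\calO^\bl_{[0,3u]}]\ge\pi^{m-3}\qquad\text{for every }m\ge4,
\end{equation}
and likewise with the colors exchanged. The case $m=4$ is the assumption. Suppose that \eqref{eq:iter} holds for $m$. By (MON) and a vertical translation, $\calO^\bl_{[u,4u]}$ has probability at least $\pi^{m-3}$ under $\phi^{\wh\bl}_{[0,(m+1)u]}$. On this event, paint in black everything above the highest black circuit of $[u,4u]$. By screening, the new coloring has a black circuit in $[0,3u]$ with probability at least $\pi$. The lower envelope of the two circuits lies in $[0,3u]$ and is black in the original coloring. This proves \eqref{eq:iter} for $m+1$.

Set $H:=(M+3)u$. By \eqref{eq:iter} and (MON),
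\[
\phi^{\wh\bl}_{[0,H]}\big[\calO^\bl_{[0,3u]}\cap\calO^\wh_{[3u,H]}\big]\ge\pi^MA^\wh(Mu).
\]
Screening by the white circuit shows that the left-hand side is at most $\phi^{\wh\wh}_{[0,H]}[\calO^\bl_{[0,3u]}]$. We now apply \eqref{eq:iter} for white in the band $[3u,H]$, conditionally on the junctions below it. This gives
\[
\phi^{\wh\wh}_{[0,H]}\big[\calO^\bl_{[0,3u]}\cap\calO^\wh_{[3u,6u]}\big]\ge\pi^{2M}A^\wh(Mu).
\]
Screening by the white circuit again, the left-hand side is at most $A^\bl(6u)$. Thus $A^\bl(6u)\ge\pi^{2M}A^\wh(Mu)$, and the same holds with the colors exchanged. Since $A^\sigma(Mu)\ge A^\sigma(6u)$, the two inequalities together imply the lemma.
\end{proof}

\subsection{The renormalization inequality}

Lemma~\ref{lem:push} does not tell us which color moves, while Lemma~\ref{lem:shrink} requires that both move in the same direction. We obtain this by varying $\beta$, which is why $a_\theta$ was defined as a minimum over $\beta$.

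\begin{proposition}\label{prop:renorm}
Let $q>1$, let $\theta\in[-2,2]$ be rational, and let $\ell$ be a multiple of its denominator. Let $u\ge2$ and $M\ge6$ be integers. The inequality
\begin{equation}\label{eq:renorm}
a_\theta(6u)\le a_\theta(Mu)+\frac{6M}{\ell}
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(i)] $4\ell\,a_\theta(u)<\log q$;
\item[(ii)] $\inf_ww^\kappa a_0(w)>0$ and $\ell\le c_1u^\kappa$, where $c_1>0$ depends only on $(\bbG,J,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
We claim that for $L$ large and for every $\beta>0$,
\begin{equation}\label{eq:both}
(\text{black rises or white sinks})\quad\text{and}\quad(\text{black sinks or white rises}).
\end{equation}
In case (i), use \eqref{eq:minimax} with $w=u$. As \eqref{eq:both} is symmetric in the colors, we may assume that the maximum is attained by black. Proposition~\ref{prop:gain} and Jensen's inequality give
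\[
\mu[N]\le1+\frac{a_\theta(u)L+o(L)}{\log q}<\frac L{4\ell}.
\]
In case (ii), the bound $\mu[N]<L/(4\ell)$ follows from Proposition~\ref{prop:few} if $c_1$ is small. In both cases, Lemma~\ref{lem:push} gives the first half of \eqref{eq:both}. The same argument upside down gives the second half.

We deduce that there is a $\beta_L$ at which both colors move in the same direction. Otherwise, by \eqref{eq:both}, every $\beta$ would belong to one of the two sets
\[
\{\beta:\text{black rises and sinks}\},\qquad\{\beta:\text{white rises and sinks}\}.
\]
These sets are closed in $(0,\infty)$. The first contains all large $\beta$ and the second all small $\beta$. They would then have a common point, at which both colors sink, a contradiction.

Apply Lemma~\ref{lem:shrink} at $\beta_L$, together with \eqref{eq:minimax} for $w=Mu$. For both colors,
\[
-\tfrac1L\log A^\sigma(6u)\le a_\theta(Mu)+\frac{4M\log4}{\ell}+o(1)\qquad\text{at }\beta=\beta_L .
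\]
By the Peierls estimate, $\beta_L$ stays in a compact subset of $(0,\infty)$. Passing to a limit point gives \eqref{eq:renorm}.
\end{proof}

\subsection{Positivity of the costs}

Set $M:=54^2$ and $\varepsilon:=54^{-162}$, and define $q_0$ by $\log q_0:=240M/\varepsilon$.

\begin{proposition}\label{prop:positive}
If $q\ge q_0$, then there exists $c>0$ such that $a_\theta(w)\ge c$ for every $\theta\in[-1,1]$ and every $w\ge1$.
\end{proposition}

\begin{proof}
By \eqref{eq:lip}, the function $\theta\mapsto\inf_wa_\theta(w)$ is continuous. It is therefore enough to prove that it is positive at each real $\theta\in[-1,1]$. Fix $\theta$ and set $x_j:=a_\theta(54^j)$.

Let $\theta'$ be rational, and set $\delta:=C|\theta-\theta'|$ with $C$ as in \eqref{eq:lip}. Suppose that \eqref{eq:renorm} holds for the slope $\theta'$, the scale $u=3\cdot54^j$ and some $\ell$. Using \eqref{eq:lip} on both sides, we obtain
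\begin{equation}\label{eq:xj}
x_{j+1}\le a_{\theta'}(6u)+\delta\le a_{\theta'}(Mu)+\frac{6M}\ell+\delta\le x_{j+2}+\frac{6M}\ell+2\delta .
\end{equation}

\paragraph{Step 1: the decay is slow.}
We show that, for every $\theta$,
\begin{equation}\label{eq:slow}
\inf_w\,w^{\kappa/2}a_\theta(w)>0 .
\end{equation}
We may assume that $x_j$ tends to $0$. Let $j$ be large. If $\theta$ is rational, take $\theta'=\theta$. If not, Dirichlet's theorem provides $\theta'$ with denominator $P\le1/x_j$ such that $|\theta-\theta'|\le x_j/P$, and $P$ tends to infinity with $j$. In both cases, $P\le1/x_j$ and $\delta\le\varepsilon x_j/4$ for large $j$.

Choose a multiple $\ell$ of $P$ between $\log q/(20x_j)$ and $\log q/(10x_j)$. Since $a_{\theta'}(u)\le x_j+\delta\le2x_j$, case (i) of Proposition~\ref{prop:renorm} applies. Moreover, $6M/\ell\le\varepsilon x_j/2$ by the choice of $q_0$. Hence \eqref{eq:xj} gives
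\[
x_{j+1}\le x_{j+2}+\varepsilon x_j\qquad\text{for all large }j.
\]
By \eqref{eq:poly}, $x_j\ge c\,54^{-80j}$. As $\sqrt\varepsilon=54^{-81}$, there are arbitrarily large $j$ with $x_{j+1}\ge\sqrt\varepsilon\,x_j$. For such a $j$,
\[
x_{j+2}\ge(1-\sqrt\varepsilon)\,x_{j+1}\ge\sqrt\varepsilon\,x_{j+1}.
\]
By induction, all the subsequent ratios $x_{i+1}/x_i$ are at least $1-\sqrt\varepsilon\ge54^{-\kappa/2}$. This proves \eqref{eq:slow}.

\paragraph{Step 2: there is no decay.}
By \eqref{eq:slow} for the slope $0$, case (ii) of Proposition~\ref{prop:renorm} is now available. Let $j$ be large, $u=3\cdot54^j$ and $Q:=c_1u^\kappa/2$. Choose $\theta'$ with denominator $P\le Q$ such that $|\theta-\theta'|\le1/Q$, and a multiple $\ell$ of $P$ in $[Q,2Q]$. Then \eqref{eq:xj} gives
\[
x_{j+1}\le x_{j+2}+C\,54^{-\kappa j}.
\]
If $x_j$ tended to $0$, summing these inequalities would give $x_j\le C\,54^{-\kappa j}$. This contradicts \eqref{eq:slow}.
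\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\in\bbZ^2$, set $\tau^\sigma(x):=\sup_r\tau^\sigma_r(x)$. Thus $\tau^\bl$ is the two-point function of $\phi^0_\beta$, and $\tau^\wh$ is the dual two-point function of $\phi^1_\beta$. By the FKG inequality, the limit
\[
m^\sigma(x):=\lim_{n\to\infty}-\tfrac1n\log\tau^\sigma(nx)
\]
exists, extends to a seminorm on $\bbR^2$, and satisfies $\tau^\sigma(x)\le e^{-m^\sigma(x)}$. By finite energy, the same bound holds up to a constant factor for connections between any two tiles.

Lemma~\ref{lem:chain}, applied to a walk with a single step, gives $m^\sigma((1,\theta))\ge\inf_w\alpha^\sigma_\theta(w)$ for rational $\theta$. Apply Proposition~\ref{prop:positive} to $\bbG$ and to its image under the exchange of the axes. We obtain $c>0$ such that
\begin{equation}\label{eq:mass}
\max\{m^\bl(x),m^\wh(x)\}\ge c|x|\qquad\text{for all }x\in\bbR^2\text{ and all }\beta>0 .
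\end{equation}

Let $\beta$ be such that $\phi^0_\beta=\phi^1_\beta$. We claim that if $m^\sigma$ is not a norm, then it vanishes identically. Suppose for instance that the kernel of $m^\wh$ is a line, spanned by a unit vector $d$. Consider a Euclidean rectangle with a side of length $n$ parallel to $d$ and a side of length $\sqrt n$. The probability that a white path joins its two long sides tends to $0$. Its short sides are thus joined in black with probability tending to $1$. A union bound over the endpoints gives $m^\bl(d)=0$, which contradicts \eqref{eq:mass}.

If moreover $\beta<\beta_c$, then $m^\wh$ is not a norm. Otherwise only finitely many white circuits would surround the origin, and there would be an infinite black cluster. Hence $m^\wh=0$, and \eqref{eq:mass} gives $\tau^\bl_r(x)\le e^{-c|x|}$ for all $r$ and $x$. The constant $c$ does not depend on $\beta$, and $\tau^\bl_r(x)$ is continuous in $\beta$. Letting $\beta$ increase to $\beta_c$ along points of uniqueness, and then $r$ tend to infinity, we find
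\[
\tau^\bl(x)\le e^{-c|x|}\qquad\text{at }\beta_c .
\]
If instead $\beta>\beta_c$, then there is an infinite black cluster, so $m^\bl$ is not a norm. The same reasoning, with $\beta$ decreasing to $\beta_c$, gives $\tau^\wh(x)\le e^{-c|x|}$ at $\beta_c$. Finite energy extends the two bounds to all pairs of vertices and all pairs of faces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:potts}]
By Theorem~\ref{thm:main} and the Borel-Cantelli lemma, $\phi^1_{\beta_c}$ has an infinite cluster almost surely, and $\phi^0_{\beta_c}$ has none. Under the Edwards-Sokal coupling \cite{Gri}, the $q$ monochromatic Potts states at $\beta_c$ therefore have positive magnetization, each in its own color. The free state has zero magnetization and exponentially decaying correlations. These $q+1$ states are distinct.

Finally, $\phi^0_{\beta_c}$ and $\phi^1_{\beta_c}$ are distinct and stochastically ordered, so some edge is strictly more likely to be open under the wired measure. The left and right derivatives of the free energy at $\beta_c$ are given by the same positive combination of edge densities, computed under $\phi^0_{\beta_c}$ and $\phi^1_{\beta_c}$ respectively. They are therefore different.
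\end{proof}

\end{document}
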